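\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]

\newcommand{\RE}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Hess}{\nabla^2}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\DeclareMathOperator{\diam}{diam}

\title{Smooth Distance Approximation in High Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance to a set of $n$ points in $\RE^d$ varies continuously with the query, but the estimates produced by approximate nearest-neighbor structures jump. Abdelkader and Mount showed how to remove the jumps at no asymptotic cost when $d$ is a constant. Their storage is exponential in $d$, and the standard ways of smoothing in high dimensions make the derivatives grow with $d$.

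We show that both effects can be avoided. For any fixed $c\ge1$ and $\eta>0$, every $c$-approximate nearest-neighbor structure can be converted, with overhead $n^\eta\,\mathrm{poly}(d)$, into one that evaluates a smooth $(c+\eta)$-approximation of the distance. Its gradient and scaled Hessian are bounded independently of $n$ and $d$. For a $(1+\eps)$-approximation, polynomial storage gives query time $\mathrm{poly}(d,\log n,1/\eps)$ together with the optimal bounds $O(1)$ and $O(1/\eps)$ on these derivatives. Both results carry a factor polylogarithmic in the spread of the points.

A third construction attains the optimal derivative bounds with sublinear query time and subquadratic storage, and the function it evaluates has no spurious local minima. All guarantees hold for all query points simultaneously.
\end{abstract}

\section{Introduction}

A finite set $P\subset\RE^d$ of \emph{sites} induces the distance map
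\[
   d_P(x)~=~\min_{p\in P}\|x-p\|.
\]
This map is often evaluated inside an iterative process, such as a motion planner or a gradient-based learning algorithm, in which each answer determines the next query. Exact evaluation is expensive, so one settles for a \emph{$c$-approximate nearest neighbor} ($c$-ANN), a site within distance $c\,d_P(x)$ of $x$. The reported distance then jumps when the reported site changes, and the process may oscillate.

Abdelkader and Mount~\cite{AM23} proved that jumps are unavoidable for any inexact structure that reports the distance to a single site and has bounded relative error. They asked for structures whose answers form a smooth function. Using a partition of unity, they built one for the distance to the boundary of a convex polytope. Their sequel~\cite{AM25} treats sets of $n$ sites. It evaluates a $(1+\eps)$-approximation $F$ of $d_P$ with $\|\nabla F\|=O(1)$ and $\|\Hess F\|=O(1/(\eps\,d_P))$ in time $O(\log(n/\eps))$, using $O(n/\eps^{d/2})$ storage. Both papers take $d$ to be a constant. The first also notes that blending can create spurious local minima, and asks whether they can be eliminated.

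Ordinary ANN searching is not confined to constant dimension. With storage polynomial in $n$, queries take time polynomial in $d$ and $\log n$~\cite{KOR00,HIM12}. With subquadratic storage, they take time sublinear in $n$~\cite{ALRW17}. We know of no smooth counterpart of these results with derivative bounds independent of $d$. Interpolating the answers on a grid, or convolving them with a Gaussian~\cite{DBW12}, introduces factors polynomial in $d$. For general Lipschitz functions given by an oracle, Kornowski and Shamir~\cite{KS22} showed that, under a mild assumption, every efficient smoothing method loses a factor of about $\sqrt d$ in the Hessian. Lasry--Lions regularization~\cite{LL86} loses no such factor, but it needs exact distances, which are what we cannot afford.

This leads to the question of this paper: \emph{In high dimensions, can a smooth distance approximation be evaluated as efficiently as a discontinuous one, with derivatives that do not grow with the dimension?} We answer it affirmatively.

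\subsection{On Averages and Weights}

Our first method averages over random projections. A single Johnson--Lindenstrauss map~\cite{JL84} to $k$ dimensions stretches some directions by $\sqrt{d/k}$, so smoothing in its image does not suffice. However, no fixed direction is stretched on average. We smooth in the images of many maps, and show that the average and its first two derivatives are uniformly close to their expectations. Independent projections have been used to make the \emph{values} of distance estimates correct for all queries~\cite{KOR00,CN20}. Here we need the derivatives as well. A factor of $\sqrt k$ remains, which we remove by passing to the logarithm of the average. A similar reparameterization is used in certified robustness~\cite{CRK19}.

Averages of smooth bumps can have modes where there are no sites~\cite{EFR13}, so our second method does not average. It gives the sites random weights $w_p$ slightly larger than $1$, and computes $\min_p w_p\|x-p\|$ \emph{exactly}. This function is continuous, and its only local minima are the sites. The weights leave so few contenders for the minimum that approximate searches find all of them. The ingredients are classical: random samples for closest-point queries~\cite{Cla88,HW87}, and subsampling to isolate points~\cite{AH08,CKNS20}. Random weights were used by Har-Peled and Raichel~\cite{HR15} to bound the complexity of planar Voronoi diagrams.

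\subsection{Main Results}

Throughout, $P$ has at least two and at most $n$ sites, where $n\ge16$. Its \emph{spread} $\Phi$ is the ratio of its largest and smallest interpoint distances. A function is \emph{smooth} if it is differentiable with a locally Lipschitz gradient. Bounds on its Hessian are in the operator norm and hold wherever the Hessian exists, which is almost everywhere. A \emph{smooth $C$-approximation} is a function $F$ that is smooth on $\RE^d\setminus P$ and satisfies $d_P\le F\le C\,d_P$ on all of $\RE^d$.

We work in the real RAM with the floor, square root, exponential and logarithm. A query returns $F(x)$ with relative error $2^{-B}$ and $\nabla F(x)$ with absolute error $2^{-B}$, for any requested $B$. The notation $\Ot$ hides polynomials of absolute degree in $d$, $\log n$, $\log\Phi$, $B$, and $1/\delta$ or $1/\eps$. Constants in $O(\cdot)$ depend only on parameters declared to be constant. Preprocessing is randomized. With probability at least $1-1/n$ it fixes a function $F$ with all the stated properties, and queries are then deterministic.

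A \emph{$c$-ANN structure} makes its random choices during preprocessing. On at most $n$ points in $\RE^d$, it uses storage $S(n,d)\ge n$ and answers any query with one of these points in time $T(n,d)$. For each fixed query, the answer is a $c$-ANN with probability at least $2/3$. Our first result smooths any such structure.

\begin{theorem}\label{thm:box}
Let $c\ge1$ be a constant, $0<\delta\le1$ and $16\le t\le n$. Given any $c$-ANN structure, there is a smooth $(1+\delta)c$-approximation $F$ that can be evaluated with
\[
 \text{Query time}=\Ot\big(t^2\,T(n,k)\big)
 \qquad\text{and}\qquad
 \text{Storage}=\Ot\big(t^2 S(n,k)\big),
\]
where $k=O(\delta^{-2}\log n)$. With $L=\delta^{-2}\sqrt{\log n/\log t}$, it satisfies
\[
 \|\nabla F(x)\|=O(L)\qquad\text{and}\qquad \|\Hess F(x)\|=O\big(L^2/d_P(x)\big).
\]
\end{theorem}

Andoni, Laarhoven, Razenshteyn and Waingarten~\cite{ALRW17} solve the fixed-radius version of $c$-ANN searching with query time $\Ot(n^{\rho_q+o(1)})$ and storage $\Ot(n^{1+\rho_u+o(1)})$ whenever $\rho_q,\rho_u\ge0$ and
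\begin{equation}\label{eq:alrw}
   c^2\sqrt{\rho_q}+(c^2-1)\sqrt{\rho_u}~\ge~\sqrt{2c^2-1}.
\end{equation}
The reduction of~\cite{HIM12} turns this into an ANN structure, with polylogarithmic overhead and an arbitrarily small increase in $c$. Taking $t$ to be a small power of $n$, we recover the entire trade-off.

\begin{corollary}
For constants $c>1$, $\eta>0$ and $\rho_q,\rho_u$ satisfying Eq.~\eqref{eq:alrw}, there is a smooth $(c+\eta)$-approximation with $\|\nabla F\|=O(1)$ and $\|\Hess F\|=O(1/d_P)$, query time $\Ot(n^{\rho_q+\eta})$ and storage $\Ot(n^{1+\rho_u+\eta})$.
\end{corollary}

Our second result is the high-dimensional analog of the theorem of~\cite{AM25}. Its storage exponent is that of the discontinuous structure of~\cite{HIM12} with query time $\Ot(1)$.

\begin{theorem}\label{thm:fast}
For $0<\eps\le1/2$, there is a smooth $(1+\eps)$-approximation $F$ that can be evaluated with
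\[
 \text{Query time}=\Ot(1)
 \qquad\text{and}\qquad
 \text{Storage}=\Ot\big(n^{O(\eps^{-2}\log(1/\eps))}\big).
\]
It satisfies $\|\nabla F(x)\|=O(1)$ and $\|\Hess F(x)\|=O(1/(\eps\,d_P(x)))$.
\end{theorem}

These derivative bounds are optimal~\cite{AM23,AM25}. To see this for the Hessian, take two sites at $\pm1$ on a line. Then $F(0)\ge1$ and $F(\pm2\eps)\le1-\eps$, which forces a second derivative of magnitude at least $1/(2\eps)$. In Section~\ref{sec:together} we deduce the corresponding result for the polytope problem of~\cite{AM23}.

Our third result eliminates spurious minima. Its bounds do not involve $\Phi$.

\begin{theorem}\label{thm:minima}
Let $1\le c\le2$ and $0<\delta\le1$, let $2\le t\le n$ and $1\le m\le\log_2 n$ be integers, and let $C=(1+\delta)c^m$. Given any $c$-ANN structure, there is a smooth $C$-approximation $F$ that can be evaluated with
\[
 \text{Query time}=\Ot\big(n/t^m+t\,T(\ceil{n/t},d)\big)
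 \qquad\text{and}\qquad
 \text{Storage}=\Ot\big(t\,S(\ceil{n/t},d)\big).
\]
It satisfies $\|\nabla F(x)\|\le C$ and $\|\Hess F(x)\|=O(mC^2/(\delta\,d_P(x)))$, and its only local minima are the sites.
\end{theorem}

For $m=1$ and $t\approx n^{(1-\rho)/(2-\rho)}$, a query exponent $\rho$ becomes
\[
   \frac1{2-\rho}~=~\rho+\frac{(1-\rho)^2}{2-\rho},
\]
and the storage exponent does not increase. For $c=1+\eps$, Eq.~\eqref{eq:alrw} allows $\rho_q=\rho_u=1/(2c^2-1)=1-4\eps+O(\eps^2)$. The storage is then subquadratic, the query exponent is still $1-4\eps+O(\eps^2)$, and $\delta=\Theta(\eps)$ gives optimal derivative bounds. Alternatively, fix $m$, let $t=\ceil{n^{1/(m+1)}}$, $c=1+\eps/(4m)$ and $\delta=\eps/4$, and use the structure of~\cite{HIM12}. This gives a $(1+\eps)$-approximation without spurious minima in time $\Ot(n^{1/(m+1)})$, with polynomial storage.

Section~\ref{sec:tools} presents the analytic tools. Sections~\ref{sec:proj} and~\ref{sec:weights} develop the two methods, and Section~\ref{sec:together} assembles the theorems. The remaining calculations appear in Section~\ref{sec:derive}.

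\section{Regularization and Blending}\label{sec:tools}

\subsection{Sup-Convolution}

The following lemma is one half of Lasry--Lions regularization~\cite{LL86}. It and the next lemma are proved in Section~\ref{sec:derive}.

\begin{lemma}\label{lem:sup}
Let $0<W<\Lambda$ and $\kappa=W\Lambda/(\Lambda-W)$. Let $U:\RE^d\to\RE$ be such that $U-W\|\cdot\|^2$ is concave, and define
\[
   V(x)~=~\max_y\big(U(y)-\Lambda\|x-y\|^2\big).
\]
The maximizer $y(x)$ is unique, $V$ is smooth, $\nabla V(x)=2\Lambda(y(x)-x)$, and $-2\Lambda I\preceq\Hess V\preceq2\kappa I$.
\end{lemma}

Applied to a squared distance, this operation is invariant under scaling, so it smooths at every scale at once. The resulting level sets are closely related to Edelsbrunner's skin surfaces~\cite{Ede99}.

\begin{lemma}\label{lem:skin}
Let the sites have weights $w_p\in[1,w]$, let $D(x)=\min_p w_p\|x-p\|$, and let $0<\theta\le1/10$. Apply Lemma~\ref{lem:sup} with $U=D^2$, $W=w^2$ and $\Lambda=(1+1/\theta)w^2$, so that $\kappa=(1+\theta)w^2$. Let $F=\sqrt V$.
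\begin{description}
\item[$(i)$] $F$ is a smooth $\sqrt\kappa$-approximation with $\|\nabla F\|\le\sqrt\kappa$ and $\|\Hess F\|=O(w^2/(\theta\,d_P))$.
\item[$(ii)$] $F$ has no local minimum outside $P$.
\item[$(iii)$] Suppose that a list $\mathcal L\subseteq P$ contains every site with $w_p\|x-p\|\le(1+4\theta)D(x)$. Then $F(x)$ and $\nabla F(x)$ can be computed from $\mathcal L$ in time $|\mathcal L|\cdot\mathrm{poly}(d,B,\log(w/\theta))$.
\end{description}
\end{lemma}

\subsection{Blending Across Scales}

Our first method handles one distance scale at a time. A \emph{$(C,A)$-cutoff at scale $r$} is a smooth function $G:\RE^d\to[0,1]$ such that
\[
 G=1\text{ where }d_P\le r,\qquad G=0\text{ where }d_P\ge Cr,\qquad
 \|\nabla G\|\le\frac Ar,\qquad\|\Hess G\|\le\frac{A^2}{r^2}.
\]
Fix a nonincreasing $C^\infty$ function $\psi$ that equals $1$ on $(-\infty,0]$ and $0$ on $[1,\infty)$, and fix a site $p_1$. Let $\Delta=\diam(P)/(\Phi n^2\sqrt d)$. Call a scale $r$ \emph{intermediate} if $\Delta/6<r<\diam(P)/\delta$.

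\begin{lemma}\label{lem:blend}
Let $0<\delta\le1/20$, $1+2\delta\le C=O(1)$ and $A\ge1/\delta$. Suppose that we are given a $(C,A)$-cutoff at each of the $\Ot(1)$ intermediate scales of the form $r_j=e^{j\delta}$, $j\in\mathbb Z$. Then there is a smooth $e^\delta C$-approximation $F$ with
\[
  \|\nabla F\|=O(A\ln C)\qquad\text{and}\qquad\|\Hess F\|=O(A^2\ln C/d_P).
\]
It can be evaluated using $\Ot(n)$ additional storage, by evaluating each given cutoff once and doing $\Ot(1)$ additional work.
\end{lemma}

\begin{proof}
Let $G_j$ denote the cutoff at scale $r_j$. At the remaining scales, define
\[
 G_j(x)=\sum_{p\in P}\psi\Big(\frac{\|x-p\|/r_j-1}{\delta}\Big)\ \text{ if }r_j\le\frac\Delta6,
 \qquad
 G_j(x)=\psi\Big(\frac{\|x-p_1\|/r_j-1-\delta}{\delta}\Big)\ \text{ if }r_j\ge\frac{\diam(P)}\delta .
\]
The terms of the sum have disjoint supports, and both formulas give $(C,O(1/\delta))$-cutoffs. Put $F=0$ on $P$. Elsewhere put $F=Ce^f$, where
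\[
   f(x)~=~\delta\sum_{j\ge0}\big(1-G_j(x)\big)-\delta\sum_{j<0}G_j(x).
\]
If $G_j(x)$ were $0$ for $j<i$ and $1$ for $j\ge i$, then $e^{f(x)}$ would equal $r_i$. Since $f$ is decreasing in each $G_j$, we get $d_P/C<e^f<e^\delta d_P$, which is the approximation bound.

Near $x$, only terms with $d_P(x)/C\le r_j\le d_P(x)$ can vary. There are at most $1+(\ln C)/\delta\le2(\ln C)/\delta$ of them. Hence $\|\nabla f\|=O(A\ln C/d_P)$ and $\|\Hess f\|=O(A^2\ln C/d_P^2)$. The derivative bounds follow from $\nabla F=F\,\nabla f$ and $\Hess F=F\,(\Hess f+\nabla f\nabla f^\intercal)$.

It remains to evaluate the two tails of the sum. A random unit vector $v$ has $|v\cdot u|\le\alpha\|u\|$ with probability at most $\alpha\sqrt d$ for any fixed $u\ne0$. So we can find $v$ such that the values $v\cdot p$, $p\in P$, are at least $\Delta$ apart. At the small scales, only the site whose value is closest to $v\cdot x$ can contribute, and binary search finds it. In each tail $O(1)$ terms are fractional, and the terms equal to $1$ are counted by taking a logarithm.
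\end{proof}

\section{Cutoffs from Random Projections}\label{sec:proj}

Fix an intermediate scale and $0<\delta\le1/20$, and rescale so that the scale is $1$. (In Section~\ref{sec:box} it will be $1-\delta$.) Let $\mathcal B$ be the ball about $p_1$ of radius $\diam(P)+2c$, where $c=1$ in Section~\ref{sec:table}. The logarithm of this radius is $\Ot(1)$. We construct functions on $\mathcal B$ that vanish where $d_P\ge3c/2$, and extend them by zero.

\subsection{Patches and Sampling}

Let $J$ be a $k\times d$ matrix with independent uniform entries $\pm1/\sqrt k$. For a suitable $k=\Theta(\delta^{-2}\log n)$, every unit vector $v$ satisfies~\cite{Ach03}
\begin{equation}\label{eq:jl}
   \Pr\big[\,\big|\|Jv\|-1\big|>\delta\,\big]~\le~n^{-5}.
\end{equation}
Also $\EE\|Jv\|^2=1$ and $\EE\|Jv\|^4\le3$, and always $\|J\|\le\sqrt d$. Let $Q=JP$.

Put $\sigma=\delta/\sqrt k$, and let $\Gamma$ be the grid $\sigma\mathbb Z^k$ shifted uniformly at random. The \emph{patch} of $u\in\Gamma$ is the cube of side $\sigma$ centered at $u$. It lies within distance $\delta/2$ of $u$. Let $\beta:\RE^k\to[0,1]$ be a product of one-dimensional $C^\infty$ bumps that is supported inside $(-\sigma/2,\sigma/2)^k$ and equals $1$ on the concentric cube of side $(1-1/(20k))\sigma$. The smaller cube has at least $0.95$ of the volume. We may take the first three derivatives of $\beta$ to be bounded by $\mathrm{poly}(k/\delta)$.

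We will choose a function $a:\RE^k\to[0,1]$ and an offset $z\in\RE^k$. The function may depend on $J$ and on its own random bits, but not on $\Gamma$ or $z$. The offset is independent of everything else. Define
\[
   H(y)=\sum_{u\in\Gamma}\beta(y-u)\,a(u),\qquad h(x)=H(Jx+z),\qquad g(x)=\EE\,h(x).
\]
The patches do not overlap, so $h(x)$ and its derivatives depend on a single value of $a$. One copy of $h$ is a poor function, because it drops to zero at every patch boundary. An average of copies behaves like $g$.

\begin{lemma}\label{lem:sample}
Let $n^{-2}\le\alpha<1$, and let $\widehat g$ be the average of $M$ independent copies of $h$. For a suitable $M=\Ot(\alpha^{-2})$, each of $|\widehat g-g|$, $\|\nabla\widehat g-\nabla g\|$ and $\|\Hess\widehat g-\Hess g\|$ is at most $\alpha$ throughout $\mathcal B$. The failure probability can be made smaller than any prescribed $2^{-\Ot(1)}$.
\end{lemma}

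\begin{proof}
All partial derivatives of $h$ of order at most three are bounded by some $N=\mathrm{poly}(d,k,1/\delta)$. The same then holds for $g$ and $\widehat g$. Take an $\alpha/(4d^2N)$-net of $\mathcal B$, which has $2^{\Ot(1)}$ points. Consider a partial derivative of order at most two at a net point. By Hoeffding's inequality, its values for $\widehat g$ and $g$ differ by more than $\alpha/(2d)$ with probability at most $2\exp(-M\alpha^2/(8d^2N^2))$. Take a union bound. By the bound on the next derivative, the difference is then at most $\alpha/d$ everywhere in $\mathcal B$.
\end{proof}

\subsection{Tabulated Values}\label{sec:table}

In $k$ dimensions we can afford to tabulate a function that is already optimally smooth.

\begin{lemma}\label{lem:table}
There is a $(1+10\delta,O(1/\delta))$-cutoff with query time $\Ot(1)$ and storage $\Ot(n^{O(\delta^{-2}\log(1/\delta))})$.
\end{lemma}

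\begin{proof}
Let $F_Q$ be the function of Lemma~\ref{lem:skin} for the sites $Q\subset\RE^k$, with unit weights and $\theta=\delta$. Thus $d_Q\le F_Q\le(1+\delta)d_Q$. Take $z=0$ and
\[
   a(u)~=~\psi\big((F_Q(u)-1-4\delta)/\delta\big).
\]
This function varies only where $1\le F_Q\le2$. By Lemma~\ref{lem:skin}$(i)$, $\|\nabla a\|=O(1/\delta)$ and $\|\Hess a\|=O(1/\delta^2)$ on all of $\RE^k$. Averaging over the shift of $\Gamma$ gives
\[
   g(x)~=~\EE_J\int\sigma^{-k}\beta(y)\,a(Jx-y)\,dy .
\]
The kernel $\sigma^{-k}\beta$ has mass between $0.95$ and $1$. For any unit vector $v$, we therefore have $|\partial_vg|\le O(1/\delta)\,\EE\|Jv\|=O(1/\delta)$ and $|\partial_v^2g|\le O(1/\delta^2)\,\EE\|Jv\|^2=O(1/\delta^2)$.

Only $\|y\|\le\delta/2$ contributes to the integral. If $d_P(x)\le1$, then by Eq.~\eqref{eq:jl}, except with probability $n^{-5}$, we have $F_Q(Jx-y)\le(1+\delta)(1+3\delta/2)\le1+4\delta$ for all such $y$. So $g(x)\ge0.9$. If $d_P(x)\ge1+10\delta$, then except with probability $n^{-4}$, we have $F_Q(Jx-y)\ge(1-\delta)(1+10\delta)-\delta/2\ge1+5\delta$. So $g(x)\le n^{-4}$. Apply Lemma~\ref{lem:sample} with $\alpha=1/10$. Then $G=\psi(2-3\widehat g)$ is the desired cutoff.

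For each of the $\Ot(1)$ copies, we keep the nonzero values of $a$ on $\Gamma$ in a balanced search tree. Keeping $\Ot(1)$ bits of each value changes $\widehat g$ and its first two derivatives by less than $1/10$, which affects nothing above. The patch of a nonzero value lies within distance $2$ of $Q$. The unit ball in $\RE^k$ has volume at most $(2\pi e/k)^{k/2}$, so there are at most $n(9/\delta)^k$ such patches.
\end{proof}

\subsection{Values from a Black Box}\label{sec:box}

Now build a $c$-ANN structure on $Q$. Let $a(u)=1$ if its answer to the query $u$ lies within distance $c(1+4\delta)$ of $u$, and let $a(u)=0$ otherwise. This function has no regularity at all, so we supply some by drawing $z$ from the Gaussian distribution $N(0,\sigma^2I_k)$. For our choice of $k$, we have $\|z\|\le2\delta$ except with probability $n^{-5}$.

\begin{lemma}\label{lem:gap}
If $d_P(x)\le1$, then $g(x)\ge0.6$. If $d_P(x)\ge c(1+10\delta)$, then $g(x)\le2n^{-4}$.
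\end{lemma}

\begin{proof}
Let $u$ be the grid point nearest to $Jx+z$. In the first case, except with probability $0.05+2n^{-5}$, we have $\beta(Jx+z-u)=1$ and $d_Q(u)\le1+\delta+2\delta+\delta/2$. Given $J$, the point $u$ is independent of the random bits of the ANN structure. So $a(u)=1$ with conditional probability at least $2/3$. In the second case, except with probability $2n^{-4}$, we have $d_Q(u)\ge(1-\delta)c(1+10\delta)-5\delta/2>c(1+4\delta)$. Then $a(u)=0$, whatever the structure answers.
\end{proof}

The gradient of $g$ can be of order $1/\sigma$. Using $M\approx t^2$ copies lets us resolve values of $g$ as small as $1/t$, and so spread the transition over $\ln t$ units of $\ln g$. The next lemma, proved in Section~\ref{sec:derive}, shows that the gradient of the logarithm is larger by a factor of only $\sqrt{\ln t}$. It also gives a one-sided Hessian bound that loses nothing.

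\begin{lemma}\label{lem:log}
Let $16\le t\le n$, and let $\widehat g$ be as in Lemma~\ref{lem:sample} with $\alpha=1/(4t\ln t)$. Then throughout $\mathcal B$,
\[
   \|\nabla\ln(1+t\widehat g)\|=O\big(\sqrt{\ln t}/\sigma\big)
   \qquad\text{and}\qquad
   \Hess\ln(1+t\widehat g)\succeq-O(1/\sigma^2)\,I.
\]
\end{lemma}

A one-sided bound is exactly what Lemma~\ref{lem:sup} requires.

\begin{lemma}\label{lem:box}
With $L$ as in Theorem~\ref{thm:box}, there is a $\big(c\frac{1+10\delta}{1-\delta},O(L)\big)$-cutoff with query time $\Ot(t^2\,T(n,k))$ and storage $\Ot(t^2S(n,k))$.
\end{lemma}

\begin{proof}
Let $\ell=\ln(1+t\widehat g)/\ln t$. By Lemma~\ref{lem:gap}, $1+t\widehat g\ge0.6\,t$ where $d_P\le1$, and $1+t\widehat g\le3/2$ where $d_P\ge c(1+10\delta)$. As $t\ge16$, we get $\ell\ge2/3$ in the first case and $\ell\le1/3$ in the second. So $G_0=\psi(2-3\ell)$ equals $1$ and $0$, respectively.

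We have $1/(\sigma\sqrt{\ln t})=O(L)$, so Lemma~\ref{lem:log} gives $\|\nabla\ell\|=O(L)$ and $\Hess\ell\succeq-O(L^2)I$. Since $G_0$ is a fixed nondecreasing $C^\infty$ function of $\ell$, the same two bounds hold for $G_0$.

Choose $W=\Theta(L^2)$ such that $W\ge\delta^{-2}$ and $G_0+W\|\cdot\|^2$ is convex. Apply Lemma~\ref{lem:sup} to $U=-G_0$ with $\Lambda=2W$, and let
\[
    G(x)~=~-V(x)~=~\min_y\big(G_0(y)+\Lambda\|x-y\|^2\big).
\]
Then $0\le G\le G_0$ and $\|\Hess G\|=O(L^2)$. The optimality condition for $y(x)$ gives $\nabla G(x)=\nabla G_0(y(x))$, whose norm is $O(L)$. Suppose that $d_P(x)\le1-\delta$. Every $y$ then has either $G_0(y)=1$ or $\Lambda\|x-y\|^2\ge1$, so $G(x)=1$. Thus $G$ is the desired cutoff, at scale $1-\delta$.

Evaluating $G_0$ and its gradient takes $M=\Ot(t^2)$ ANN queries. If $G_0(x)=0$, then $G(x)$ and $\nabla G(x)$ vanish. Otherwise we minimize the strongly convex function above over the ball of radius $\delta$ about $x$. The ellipsoid method~\cite{GLS88} finds the minimum, and by strong convexity the minimizer, to the required precision with $\Ot(1)$ evaluations.
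\end{proof}

\section{Exact Search Under Random Weights}\label{sec:weights}

Let $c,\delta,t,m$ be as in Theorem~\ref{thm:minima}, and put $\theta=\delta/(16m)$ and $b=c(1+7\theta)$. Let $P_m=P$. For $i=m,\dots,1$, let $P_{i-1}$ be a uniformly random subset of $P_i$ of size $\ceil{|P_i|/t}$. The \emph{level} of a site $p$ is the least $i$ with $p\in P_i$, and its weight is $w_p=b^i$. Define
\[
   D_i(x)~=~\min_{p\in P_i}w_p\|x-p\|,
\]
so that $D=D_m$. Our goal is to produce the list required by Lemma~\ref{lem:skin}$(iii)$. We begin with the usual $\eps$-net property~\cite{HW87}.

\begin{lemma}\label{lem:net}
Let $K=\ceil{(d+5)\,t\ln(n+1)}$. With probability at least $1-1/(2n)$, for every $i\ge1$, every open ball disjoint from $P_{i-1}$ contains at most $K$ sites of $P_i$.
\end{lemma}

\begin{proof}
Balls have VC-dimension $d+1$, so they cut out at most $(n+1)^{d+1}$ subsets of $P_i$. A subset of more than $K$ sites is missed by $P_{i-1}$ with probability at most $e^{-K/t}$. Take a union bound over the subsets and the levels.
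\end{proof}

For each level $i\ge1$, we repeat the following $N=\Ot(1)$ times. Permute $P_i$ at random, cut it into at most $2K$ groups of size at most $s=\ceil{|P_i|/(2K)}\le\ceil{n/t}$, and build a $c$-ANN structure on each group.

To answer a query $x$, start with $\mathcal L=P_0$. For $i=1,\dots,m$, do the following.
\begin{enumerate}
\item Compute $D_{i-1}(x)$ as the least weighted distance from $x$ to $\mathcal L$. If it is zero, then $x\in P$ and we stop. Otherwise let $R=D_{i-1}(x)/b^{i-1}$.
\item Let $R'$ be the power of two in $(R/2,R]$. Round $x$ to the nearest point $x'$ of the grid $\frac{\theta R'}{b\sqrt d}\mathbb Z^d$, so that $\|x-x'\|\le\theta R/b$.
\item Query $x'$ in every structure of level $i$, and add all the answers to $\mathcal L$.
\end{enumerate}

\begin{lemma}\label{lem:list}
With probability at least $1-1/n$, for every $x\notin P$, the final list $\mathcal L$ contains every site with $w_p\|x-p\|\le(1+4\theta)D(x)$.
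\end{lemma}

\begin{proof}
Fix samples that satisfy Lemma~\ref{lem:net}. Say that a site $p$ of level $i\ge1$ is \emph{wanted} by $x$ if $w_p\|x-p\|\le(1+4\theta)D_{i-1}(x)$. Equivalently, $\|x-p\|\le(1+4\theta)R/b$, with $R$ defined from the true value of $D_{i-1}(x)$. We show that round $i$, run with this $R$, finds every wanted site. By induction each $D_i(x)$ is then computed correctly, and the lemma follows because $D\le D_{i-1}$.

Let $p$ be wanted by $x$. The weights in $P_{i-1}$ are at most $b^{i-1}$, so $d_{P_{i-1}}(x)\ge R$. Hence the open ball of radius $R$ about $x$ contains at most $K$ sites of $P_i$. Let $Z$ be the closed ball of radius $c\|x'-p\|$ about $x'$. Its points lie within distance
\[
    \frac{c(1+5\theta)R}{b}+\frac{\theta R}b~\le~\frac{c(1+6\theta)R}{b}~<~R
\]
of $x$. So $Z$ also contains at most $K$ sites of $P_i$.

Consider one repetition for a fixed pair $(p,x')$ with this property. Any other given site shares the group of $p$ with probability at most $(s-1)/(|P_i|-1)\le1/(2K)$. So with probability at least $1/2$, no other site of $Z$ does. In that case $p$ is the only $c$-ANN of $x'$ in its group, and it is returned with probability at least $2/3$. All $N$ repetitions therefore miss $p$ with probability at most $(2/3)^N$.

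It remains to count the pairs $(p,x')$ that arise as $x$ ranges over $\RE^d$. Let $\lambda=d_{P_{i-1}}(p)>0$. Since $\theta\le1/16$, we have $\|x-p\|\le(1-2\theta)R$. The triangle inequality gives
\[
  R\le d_{P_{i-1}}(x)\le\lambda+(1-2\theta)R
  \qquad\text{and}\qquad
  \lambda\le\|x-p\|+D_{i-1}(x)\le2b^mR .
\]
Thus $\lambda/(2b^m)\le R\le\lambda/(2\theta)$, and for each $p$ there are $O(m+\log(1/\theta))$ possible values of $R'$. For each of these, $x'$ is one of $(O(\sqrt d/\theta))^d$ grid points within distance $2R'$ of $p$. The family of pairs is determined by the samples, and its size is $2^{\Ot(1)}$, independently of $\Phi$. A union bound with $N=\Ot(1)$ makes the failure probability at most $1/(2n)$.
\end{proof}

\section{Putting it Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:box} and~\ref{thm:fast}]
We build a cutoff for each of the $\Ot(1)$ scales required by Lemma~\ref{lem:blend}, with total failure probability at most $1/n$.

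For Theorem~\ref{thm:box}, use Lemma~\ref{lem:box}. The approximation factor is $c\,e^\delta(1+10\delta)/(1-\delta)\le c(1+14\delta)$. We have $A=O(L)$ and $\ln C=O(1)$, so the derivative bounds are $O(L)$ and $O(L^2/d_P)$. Finally, replace $\delta$ by $\delta/20$.

For Theorem~\ref{thm:fast}, use Lemma~\ref{lem:table} with $\delta=\eps/20$. The approximation factor is $e^\delta(1+10\delta)\le1+\eps$. Now $A=O(1/\eps)$ and $\ln C=O(\eps)$, so the derivative bounds are $O(1)$ and $O(1/(\eps\,d_P))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minima}]
Apply Lemma~\ref{lem:skin} to the weights of Section~\ref{sec:weights}, with $w=b^m$. We have $\sqrt\kappa\le c^me^{8m\theta}\le C$, so parts $(i)$ and $(ii)$ give the analytic claims. There are at most $2mNK=\Ot(t)$ ANN structures, each on at most $\ceil{n/t}$ sites, and a query visits each of them once. The list $\mathcal L$ has size $\Ot(n/t^m+t)$. By Lemma~\ref{lem:list} and part $(iii)$, it suffices for computing $F(x)$ and $\nabla F(x)$.
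\end{proof}

We can now return to the problem of~\cite{AM23}. For a point $x$ of a convex polytope $\Omega$, let $d_\Omega(x)$ be its distance to the boundary.

\begin{corollary}
Let $\Omega\subset\RE^d$ be a convex polytope of unit diameter with $n$ facets, and let $0<\eps\le1/2$. There is a smooth function $\widetilde d_\Omega$ on $\Omega$ with
\[
  d_\Omega\le\widetilde d_\Omega\le d_\Omega+\eps,\qquad
  \|\nabla\widetilde d_\Omega\|=O(1),\qquad
  \|\Hess\widetilde d_\Omega\|=O(1/\eps).
\]
It can be evaluated in time $\mathrm{poly}(d,\log n,1/\eps,B)$ using storage $\mathrm{poly}(d)\,n^{O(\eps^{-2}\log(1/\eps))}$.
\end{corollary}

\begin{proof}
Place the origin in $\Omega$. The facet inequalities are then $a_i\cdot x\le b_i$, with $\|a_i\|=1$ and $0\le b_i\le1$. In $\RE^{d+3}$, define
\[
   p_i=\Big(a_i,\,-b_i,\,\sqrt{1-b_i^2},\,0\Big)
   \qquad\text{and}\qquad
   X(x)=\Big(x,\,1,\,0,\,\sqrt{2-\|x\|^2}\Big).
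\]
Then $\|X(x)-p_i\|^2=5+2(b_i-a_i\cdot x)$. So for $x\in\Omega$, the distance from $X(x)$ to $\{p_i\}$ is $\sqrt{5+2d_\Omega(x)}=\Theta(1)$. Let $P$ be a maximal $\eps$-separated subset of $\{p_i\}$. Its spread is $O(1/\eps)$, and passing to it increases the distance by at most $\eps$. Apply Theorem~\ref{thm:fast} to $P$, and let $\widetilde d_\Omega(x)=(F(X(x))^2-5)/2$. This lies between $d_\Omega$ and $d_\Omega+O(\eps)$. The first two derivatives of $X$ have norm $O(1)$ on the unit ball, so the chain rule gives the derivative bounds. Finally, rescale $\eps$.
\end{proof}

\section{Derivations}\label{sec:derive}

\subsection{The Regularized Distance}

\begin{proof}[Proof of Lemma~\ref{lem:sup}]
The objective is strongly concave in $y$, so it has a unique maximizer. The function $V+\Lambda\|\cdot\|^2$ is a supremum of affine functions, and hence is convex. Next,
\begin{equation}\label{eq:square}
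   W\|y\|^2-\Lambda\|x-y\|^2-\kappa\|x\|^2~=~-(\Lambda-W)\Big\|y-\frac{\Lambda}{\Lambda-W}\,x\Big\|^2 .
\end{equation}
Therefore $U(y)-\Lambda\|x-y\|^2-\kappa\|x\|^2$ is jointly concave in $(x,y)$. Maximizing over $y$ shows that $V-\kappa\|\cdot\|^2$ is concave. A function that is both semiconvex and semiconcave has a Lipschitz gradient~\cite{CS04}, and the two constants give the Hessian bounds. The function $x'\mapsto U(y(x))-\Lambda\|x'-y(x)\|^2$ touches $V$ from below at $x$, which identifies the gradient.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:skin}]
Let $q_p(y)=w_p^2\|y-p\|^2$, so that $U=\min_pq_p$. Each $q_p-W\|\cdot\|^2$ is concave, so Lemma~\ref{lem:sup} applies.

$(i)$ Taking $y=x$ gives $V\ge U\ge d_P^2$. For any site $p$ we have $U(y)\le W\|y-p\|^2$. So Eq.~\eqref{eq:square}, with the origin at $p$, gives $V(x)\le\kappa\|x-p\|^2$. By the upper Hessian bound,
\[
   0~\le~V\Big(x-\frac{\nabla V(x)}{2\kappa}\Big)~\le~V(x)-\frac{\|\nabla V(x)\|^2}{4\kappa}.
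\]
Hence $\|\nabla F\|=\|\nabla V\|/(2\sqrt V)\le\sqrt\kappa$. Finally, $\Hess F=(\frac12\Hess V-\nabla F\nabla F^\intercal)/F$ has norm at most $(\Lambda+\kappa)/d_P$.

$(ii)$ Let $x\notin P$ be a critical point. Then $y(x)=x$ and $V(x)=U(x)$. Call a site \emph{active} if $q_p(x)=U(x)$. The optimality of $y=x$ means that $0$ is a convex combination of the gradients $\nabla q_p(x)$ of the active sites. Let $q$ be the same combination of the functions $q_p$, so that $q(x)=U(x)$ and $\nabla q(x)=0$.

Fix an active site $p$, and for $0<s\le1$ let $q^{s}=(1-s)q+sq_p$. This function dominates $U$, equals $U(x)$ at $x$, and has Hessian $2\omega_sI$ for some $\omega_s\in[1,W]$. It is minimized at $x_s=x+(sw_p^2/\omega_s)(p-x)$, which differs from $x$. Since $\Lambda>\omega_s$,
\[
   V(x_s)~\le~\max_y\big(q^s(y)-\Lambda\|x_s-y\|^2\big)~=~q^s(x_s)~=~V(x)-\omega_s\|x_s-x\|^2 .
\]
As $s\to0$ we have $x_s\to x$, so $x$ is not a local minimum.

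$(iii)$ Let $U_{\mathcal L}=\min_{p\in\mathcal L}q_p$, and let $y$ maximize $U_{\mathcal L}(y)-\Lambda\|x-y\|^2$. The list contains a site $p$ that attains $D(x)$. Comparing $y$ with $x$ gives
\[
   D(x)^2~\le~\big(D(x)+w\|x-y\|\big)^2-\Lambda\|x-y\|^2,
\]
that is, $w\|x-y\|\le2\theta D(x)$. So the weighted distance from $y$ to $p$ is at most $(1+2\theta)D(x)$, while the weighted distance from $y$ to any unlisted site is larger than this. Hence $U(y)=U_{\mathcal L}(y)$. Since $U\le U_{\mathcal L}$ everywhere, $y=y(x)$.

We thus need to maximize a strongly concave function over the ball of radius $2\theta D(x)/w$ about $x$. Its range on this ball is $O(D(x)^2)$, and a value and a supergradient take time $O(d|\mathcal L|)$. The ellipsoid method~\cite{GLS88} finds $V(x)$ and $y(x)$, and hence $F(x)$ and $\nabla F(x)$, within the stated time.
\end{proof}

\subsection{The Logarithm of the Average}

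\begin{proof}[Proof of Lemma~\ref{lem:log}]
Fix $x$ and a unit vector $v$. Let $\gamma=g+1/t$ and $\xi=\langle z,Jv\rangle/\sigma$. Given $J$, the variable $\xi$ is a centered Gaussian of variance $\|Jv\|^2$. Since $z$ is independent of $J$ and $H$, we may differentiate its density to obtain
\[
   \partial_v\gamma=\frac{\EE[h\,\xi]}{\sigma}
   \qquad\text{and}\qquad
   \partial_v^2\gamma=\frac{\EE[h\,\xi^2]-\EE[h\,\|Jv\|^2]}{\sigma^2}.
\]
Let $\mathcal E$ be the event that $\|Jv\|>2$ or $|\xi|>4\sqrt{\ln t}$. Its probability is at most $n^{-5}+2t^{-2}\le3t^{-2}$. We have $0\le h\le1$, $\EE\|Jv\|^4\le3$ and $\EE\,\xi^4\le9$. Applying the Cauchy--Schwarz inequality on $\mathcal E$ gives
\[
   \EE[h\,\xi^2]\le16g\ln t+\frac6t\le16\gamma\ln t
   \qquad\text{and}\qquad
   \EE[h\,\|Jv\|^2]\le4g+\frac3t\le4\gamma .
\]
A second application gives $\EE[h\,\xi]^2\le\gamma\,\EE[h\,\xi^2]$. Together these yield
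\begin{equation}\label{eq:three}
   \frac{|\partial_v\gamma|}{\gamma}\le\frac{4\sqrt{\ln t}}\sigma,
   \qquad
   \frac{|\partial_v^2\gamma|}{\gamma}\le\frac{16\ln t}{\sigma^2},
   \qquad
   \frac{\partial_v^2\gamma}{\gamma}-\Big(\frac{\partial_v\gamma}{\gamma}\Big)^2
      \ge-\frac{\EE[h\,\|Jv\|^2]}{\sigma^2\gamma}\ge-\frac4{\sigma^2}.
\end{equation}

Now let $\widehat\gamma=\widehat g+1/t$ and $x\in\mathcal B$. This function and its first two derivatives differ from those of $\gamma$ by at most $\alpha\le\gamma/(4\ln t)$. Using $\sigma\le1$ and the first two bounds of Eq.~\eqref{eq:three},
\[
   \frac{\partial_v\widehat\gamma}{\widehat\gamma}=\frac{\partial_v\gamma}{\gamma}+O\Big(\frac1{\sigma\sqrt{\ln t}}\Big)
   \qquad\text{and}\qquad
   \frac{\partial_v^2\widehat\gamma}{\widehat\gamma}=\frac{\partial_v^2\gamma}{\gamma}+O\Big(\frac1{\sigma^2}\Big).
\]
Hence $|\partial_v\ln\widehat\gamma|=O(\sqrt{\ln t}/\sigma)$. The squares of $\partial_v\widehat\gamma/\widehat\gamma$ and $\partial_v\gamma/\gamma$ differ by $O(1/\sigma^2)$, so the third bound gives $\partial_v^2\ln\widehat\gamma\ge-O(1/\sigma^2)$. Since $1+t\widehat g=t\widehat\gamma$, the lemma follows.
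\end{proof}

\section{Concluding Remarks}

We have shown that smooth distance queries escape the curse of dimensionality to the same extent as approximate nearest-neighbor queries. Up to an arbitrarily small loss in the exponents and the approximation factor, any future improvement for the latter carries over to the former, with derivative bounds independent of $n$ and $d$. We have made no attempt to minimize the polynomial factors in $d$.

Our three theorems describe three different functions. Those of Theorems~\ref{thm:box} and~\ref{thm:fast} may have spurious local minima. That of Theorem~\ref{thm:minima} has none, but with polynomial storage its query time is a small power of $n$. Can a single function have optimal derivative bounds, no spurious minima, polynomial storage and query time $\Ot(1)$? We also do not know whether Theorem~\ref{thm:box} can achieve constant derivative bounds with only polylogarithmic overhead. Finally, $d_P$ is the simplest example of a Lipschitz extension, and it would be interesting to evaluate general Lipschitz extensions of high-dimensional data in sublinear time.

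\end{document}
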